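\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\Fl}{\mathcal F_{\rm loc}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Symmetries of the constrained discrete KP]{The complete symmetry algebra of the constrained discrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all symmetries of the $m$-component constrained discrete KP (cdKP) hierarchy that are rational in the times, the fields and the nonlocal variables supplied by its wave functions. No Lax form, bound on the order or translation invariance is assumed. Over the field of site invariants, the symmetry algebra is exactly the positive half of the Virasoro algebra extended by $\fgl_m$ currents. If wave functions at finitely many further spectral points are adjoined, it grows exactly to a genus zero Krichever--Novikov algebra, with one more loop algebra for each point. A single point gives the full centerless Virasoro algebra.
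\end{abstract}

\maketitle

\section{Introduction}

Besides its commuting flows, the Kadomtsev--Petviashvili (KP) hierarchy has the additional symmetries of Orlov and Schulman \cite{OS}. They depend explicitly on the times, form a $W_{1+\infty}$ algebra \cite{ASvM}, and underlie the Virasoro constraints of matrix models. For each reduction of the KP hierarchy one can ask which symmetries remain.

For the constrained KP hierarchy \cite{KSS,CL}, most Orlov--Schulman flows destroy the form of the Lax operator. Aratyn, Nissimov and Pacheva \cite{ANP} repaired the Virasoro flows by adding squared eigenfunction terms. Aratyn, Gomes, Nissimov and Pacheva \cite{AGNP} then obtained the full centerless Virasoro algebra and two families of loop algebra symmetries; see also \cite{LW}.

The discrete KP hierarchy \cite{HI} has additional symmetries as well \cite{LC}. Li, Li, Tian, He and Cheng \cite{LLTHC} adapted the construction of \cite{ANP} to the one-component constrained discrete KP (cdKP) hierarchy. They defined flows $\pa_k^*$, $k\ge0$, proved
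\begin{equation}\label{witt}
[\pa_l^*,\pa_k^*]=(k-l)\,\pa^*_{k+l-1}
\end{equation}
for $l=0,1,2$, and proposed an extension to $m$ components. Later work treats gauge transformations of these flows \cite{LCH}, a matrix version \cite{LH}, and master symmetries of the reduction to the Merola--Ragnisco--Tu lattice \cite{MRT,CDZ,LZ}. These papers construct symmetries. As far as we know, none of them decides whether further ones exist.

Here we answer this question for every $m\ge1$. The cdKP hierarchy has a conserved quantity $a_n$ at each lattice site. Put $K=\C(a_n:n\in\mathbb Z)$, and admit as nonlocal variables the coefficients of the wave functions at $\la=\infty$ and at the points of a finite set $S\subset\C$. Theorem \ref{main} shows that the Lie algebra of \emph{all} rational symmetries is
\begin{equation}\label{answer}
K\big[\la,(\la-s)^{-1}:s\in S\big]\pa_\la\ \ltimes\
\Big(\fgl_m\big(K((\la^{-1}))\big)\oplus\bigoplus_{s\in S}\fsl_{m+1}\big(K((\la-s))\big)\Big),
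\end{equation}
where $v(\la)\pa_\la$ also acts on $K$, by $a_n\mapsto v(a_n)$. The setting of \cite{LLTHC} is $m=1$, $S=\emptyset$. The proof has four steps:
\begin{itemize}
\item[1)] attach to each site a line $\ell_n$, and use these lines as coordinates;
\item[2)] construct the flows \eqref{answer} and compute all their commutators;
\item[3)] show that the linearized first flow forces any symmetry to move $\ell_n$ projectively, for almost all $n$;
\item[4)] deduce that the symmetry has a Lax pair, and identify it.
\end{itemize}
Step 2) uses the known method of dressing vector fields in the spectral parameter \cite{GO,FS}, and for $S=\{0\}$ it gives lattice counterparts of the flows of \cite{AGNP}. The main new result is completeness. Its proof uses the known reading of such lattices as chains of Darboux transformations \cite{SY,CDZ}, and an algebraic form of Mautner's argument from ergodic theory \cite{Ma}.

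Section \ref{s2} recalls the hierarchy and introduces the coordinates. The additional flows are constructed and compared with those of \cite{LLTHC} in Section \ref{s3}. Completeness is proved in Section \ref{s4}, and Section \ref{s5} discusses the scope of the result.

\section{The cdKP hierarchy and its wave matrices}\label{s2}

Let $(\Lambda f)_n=f_{n+1}$, $\Delta=\Lambda-1$, $\Delta^*=\Lambda^{-1}-1$ and $\Delta^{-1}=\sum_{j\ge1}\Lambda^{-j}$. We regard a pseudo-difference operator $R=\sum_{j\le d}R(n,n+j)\Lambda^j$ as an infinite matrix. Its part $R_-$ with negative powers of $\Delta$ is its strictly lower triangular part, and $R_+=R-R_-$. For example, $(f\Delta^{-1}g)(n,j)=f_ng_j$ for $n>j$.

Let $q_n$ be a row and $r_n$ a column of length $m$. The cdKP hierarchy is
\begin{gather}
L=\Delta+u+q\Delta^{-1}r,\qquad B_k=(L^k)_+,\notag\\
\pa_kL=[B_k,L],\qquad \pa_kq=B_k(q),\qquad \pa_kr=-B_k^*(r).\label{hier}
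\end{gather}
Its first flow reads
\begin{equation}\label{first}
\begin{gathered}
\pa_1q_n=q_{n+1}+(u_n-1)q_n,\qquad \pa_1r_n=-r_{n-1}-(u_n-1)r_n,\\
\pa_1u_n=q_{n+1}r_n-q_nr_{n-1}.
\end{gathered}
\end{equation}
In particular $u$ cannot be set to zero, and the \emph{site invariants}
\[
a_n=u_n-1-q_nr_n
\]
satisfy $\pa_1a_n=0$.

We keep the times $t=(t_1,\dots,t_N)$, with $N\ge1$ arbitrary, and put $\xi=\sum_{k\le N}t_k\la^k$. This makes the sums in the additional flows finite. The formulas for different $N$ agree when the extra times are set to zero, so they define flows of the whole hierarchy. We write
\[
K=\C(a_n:n\in\mathbb Z),\quad C=K(t_2,\dots,t_N),\quad \Fl=\C(t,u_n,q_n,r_n:n\in\mathbb Z).
\]
A prime denotes $\pa_\la$.

Matrices of size $m+1$ are written in blocks of sizes $1$ and $m$. Put $E=\diag(1,0)$, $H=E-\frac1{m+1}I$, $D=I+\la E$ and
\begin{equation}\label{U}
U_n=\begin{pmatrix}\la+1-u_n&-q_n\\ r_n&I\end{pmatrix},\qquad \det U_n=\la-a_n .
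\end{equation}
Fix a finite set $S\subset\C$, possibly empty. A \emph{frame} consists of fields $u,q,r$, with values in a commutative $\C$-algebra where all $a_n-s$ $(s\in S)$ are invertible, together with solutions of
\begin{equation}\label{spec}
\Psi_{p,n+1}=U_n\Psi_{p,n},\qquad \det\Psi_{p,0}=1,\qquad p\in S\cup\{\infty\}.
\end{equation}
Here $\Psi_{s,n}$ is a power series in $\la-s$, and
\[
\Psi_{\infty,n}=G_nD^n,\qquad G_n=I+w_n\la^{-1}+O(\la^{-2}).
\]

\begin{lemma}\label{frames}
{\rm(a)} If $G_n$ and $G_{n+1}$ are series of this form and $G_{n+1}DG_n^{-1}$ is polynomial, then it has the form \eqref{U}, with $q_n=(w_n)_{12}$ and $r_n=(w_{n+1})_{21}$.

{\rm(b)} All fields $u,q,r$ as above admit a frame.

{\rm(c)} A frame is freely and uniquely determined by the $\Psi_{p,0}$, the pairs $(a_n,r_n)$ with $n\ge0$, and the pairs $(a_n,q_n)$ with $n<0$.
\end{lemma}

\begin{proof}
(a) The polynomial part of $G_{n+1}DG_n^{-1}$ is $D+w_{n+1}E-Ew_n$.

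(b) For $G=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\kappa\end{smallmatrix}\right)$, the equation $G_{n+1}D=U_nG_n$ reads
\begin{equation}\label{rec}
\begin{aligned}
(1+\la)\Delta\alpha&=-u\alpha-q\gamma,&\qquad (1+\la)\Lambda\gamma&=r\alpha+\gamma,\\
\la\beta&=(\Delta+u)\beta+q\kappa,& \Delta\kappa&=r\beta .
\end{aligned}
\end{equation}
This can be solved order by order in $\la^{-1}$. Then divide by $(\det G_0)^{1/(m+1)}$. At $s\in S$ each $U_n$ is invertible, so $\Psi_{s,0}$ can be prescribed.

(c) Given $G_n$ and any $a_n,r_n$, put $q_n=(w_n)_{12}$. Then $U_nG_nD^{-1}=I+O(\la^{-1})$, and this is $G_{n+1}$. Given $G_{n+1}$ and any $a_n,q_n$, put $r_n=(w_{n+1})_{21}$. Then $D^{-1}G_{n+1}^{-1}U_n=I+O(\la^{-1})$, and this is $G_n^{-1}$. By (a), these choices are forced.
\end{proof}

By (c) there is a universal frame, whose coefficients generate an integral domain. Let $\F$ be its field of fractions, with $t$ adjoined. By (b), $\Fl\subset\F$.

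Already for $S=\emptyset$, the field $\F$ contains the nonlocal quantities used in \cite{LLTHC}. Indeed, put $\psi_n=(\Psi_{\infty,n})_{11}=W(1+\la)^n$, where $W=1+O(\Delta^{-1})$. The first line of \eqref{rec} gives $L\psi=\la\psi$, so $L=W\Delta W^{-1}$. Put $\rho_n=-(G_{n+1}^{-1})_{21}$ and $\tilde\kappa_n=(G_{n+1}^{-1})_{22}$. From $G_{n+1}^{-1}U_n=DG_n^{-1}$ we get $\la\rho=(\Delta^*+u)\rho+\tilde\kappa r$ and $\Delta^*\tilde\kappa=\rho q$. Together with the second line of \eqref{rec}, this means
\begin{equation}\label{betarho}
\beta=\sum_{j\ge0}L^j(q)\la^{-j-1},\qquad \rho=\sum_{j\ge0}(L^*)^j(r)\la^{-j-1},
\end{equation}
where the frame fixes the summation constants.

Next we change coordinates. For $n\ge0$, let $\ell_n$ be the line of columns annihilated by $U_n\cdots U_0$ at $\la=a_n$. For $n<0$, let $\ell_n$ be the line of rows annihilated by $U_{-1}\cdots U_n$ at $\la=a_n$. A matrix $A$ acts on rows by $y\mapsto-yA$. We say that a derivation $\delta$ \emph{moves $\ell_n$ by $A$} if, for $y$ spanning $\ell_n$, the vector $\delta y$ equals the image of $y$ under $A$ modulo $\ell_n$.

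\begin{lemma}\label{coord}
{\rm(a)} Over $K(t)$, the field $\F$ is generated by the $\Psi_{p,0}$ and the points $\ell_n\in\mathbb P^m$. The only relations are $\det\Psi_{p,0}=1$.

{\rm(b)} As a differential field for $\pa_1$, $\Fl$ is generated over $K(t)$ by $q_0$, $r_{-1}$ and the $\ell_n$.
\end{lemma}

\begin{proof}
For $n\ge0$ the kernel of $U_n(a_n)$ is spanned by the column with entries $1,-r_n$. The line $\ell_n$ is its preimage under $(U_{n-1}\cdots U_0)(a_n)$. This matrix is invertible, and it depends only on $a_n$, $G_0$ and the $(a_j,r_j)$ with $0\le j<n$. So the passage from the $r_n$ to the $\ell_n$ is triangular and birational. For $n<0$ the same holds with the left kernel, spanned by $(1,q_n)$. Now (a) follows from Lemma \ref{frames}(c).

For (b), let $n\ge0$ and suppose that $U_0,\dots,U_{n-1}$ and $q_n$ are known. Then $\ell_n$ gives $r_n$, hence $U_n$, and \eqref{first} gives $q_{n+1}$. For $n<0$, exchange the roles of $q$ and $r$.
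\end{proof}

Let $\F_n$ be the subfield generated by $t$ and all these coordinates except $a_n$ and $\ell_n$. Then $\F$ is the function field of $\mathbb P^m$ over $\F_n(a_n)$. Each element of $\F$ lies in $\F_n$ for all but finitely many $n$.

\section{Additional symmetry flows of the cdKP hierarchy}\label{s3}

Write $\fsl=\fsl_{m+1}(\C)$, and let $\fh\cong\fgl_m(\C)$ be the centralizer of $H$ in $\fsl$. It consists of the block diagonal matrices. For a field $k$ put $\cO_k=k[\la,(\la-s)^{-1}:s\in S]$. A Laurent series at $p$ is called \emph{small} if it is regular at $p$, for $p\in S$, and if it is $O(\la^{-1})$, for $p=\infty$.

Let $v\in\cO_\F$, and let $g=(g_p)$, where $g_p$ is a traceless matrix Laurent series at $p$ with coefficients in $\F$. By partial fractions there is a unique matrix $X_n$ over $\cO_\F$ such that
\begin{equation}\label{X}
X_n-(v\Psi_{p,n}'-\Psi_{p,n}g_p)\Psi_{p,n}^{-1}\quad\text{is small for all }p\in S\cup\{\infty\}.
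\end{equation}
Since $\det\Psi_{p,0}=1$, we have $\tr X_0=0$.

\begin{lemma}\label{exist}
There is a unique derivation $\delta=\delta_{v,g}$ of $\F$ over $\C(t)$ such that
\begin{equation}\label{flow}
\hat\delta\Psi_{p,n}=X_n\Psi_{p,n}+\Psi_{p,n}g_p,\qquad \hat\delta:=\delta+v\pa_\la .
\end{equation}
It satisfies $\delta a_n=v(a_n)$ and moves $\ell_n$ by $X_0(a_n)$.
\end{lemma}

\begin{proof}
Let $Z_{p,n}$ be the series \eqref{X}, and put $\tilde\Psi_{p,n}=(I+\epsilon Z_{p,n})\Psi_{p,n}$ with $\epsilon^2=0$. By \eqref{spec},
\[
\tilde\Psi_{p,n+1}\tilde\Psi_{p,n}^{-1}=U_n+\epsilon(X_{n+1}U_n-U_nX_n-vU_n')
\]
for every $p$. The right side has no finite poles outside $S$, and the left side is regular at $p\in S$. So this matrix is polynomial. By Lemma \ref{frames}(a) and $\tr Z_{p,0}=0$, we have obtained a frame over $\F[\epsilon]$. It defines $\delta$.

From $\hat\delta U_n=X_{n+1}U_n-U_nX_n$ we get
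\[
\frac{v(\la)-\delta a_n}{\la-a_n}=\tr(X_{n+1}-X_n).
\]
The right side is regular at $a_n$, so $\delta a_n=v(a_n)$. For $n\ge0$ let $T=U_n\cdots U_0$. Then $\hat\delta T=X_{n+1}T-TX_0$ and $\delta(T(a_n))=(\hat\delta T)(a_n)$. Applying $\delta$ to $T(a_n)y=0$ gives $T(a_n)(\delta y-X_0(a_n)y)=0$. For $n<0$, apply $\delta$ in the same way to $y\,(U_{-1}\cdots U_n)(a_n)=0$.
\end{proof}

Let $\pa/\pa t_k$ denote the explicit derivative, which is zero on the frame. It may be added to $\delta_{v,g}$ without affecting \eqref{flow}.

\begin{lemma}\label{bracket}
For $i=1,2$ let $\delta_i$ be $\delta_{v_i,g_i}$ plus a constant combination of the $\pa/\pa t_k$, and let $X^{(i)}$ be its matrix $X_0$. Then $[\delta_1,\delta_2]=\delta_{v,g}$, where
\begin{gather*}
v=\hat\delta_1v_2-\hat\delta_2v_1,\qquad g=\hat\delta_1g_2-\hat\delta_2g_1+[g_1,g_2],\\
X_0=\hat\delta_1X^{(2)}-\hat\delta_2X^{(1)}-[X^{(1)},X^{(2)}].
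\end{gather*}
\end{lemma}

\begin{proof}
Apply \eqref{flow} twice and antisymmetrize. This gives \eqref{flow} for $\delta=[\delta_1,\delta_2]$, with the stated $v$ and $g$, and with matrices $X_n$ over $\cO_\F$ given by the last formula at site $n$. They satisfy \eqref{X}, because $(\delta\Psi_{p,n})\Psi_{p,n}^{-1}$ is small for any derivation $\delta$.
\end{proof}

For $k\le N$ we define $\pa_k=\pa/\pa t_k+\delta_{0,g}$, with $g_\infty=-\la^kH$ and $g_s=0$. For $k>N$ we omit the explicit derivative. For $k=1$ the matrix $X_0$ is
\[
V=\la H+\begin{pmatrix}0&-q_0\\ r_{-1}&0\end{pmatrix},
\]
and
\begin{equation}\label{V}
\pa_1G_0=VG_0-\la G_0H,\qquad \pa_1\Psi_{s,0}=V\Psi_{s,0}.
\end{equation}

Now take
\begin{equation}\label{data}
v\in\cO_C,\qquad h_\infty\in\fh\otimes C((\la^{-1})),\qquad h_s\in\fsl\otimes C((\la-s)).
\end{equation}
We define the \emph{additional flows} by
\begin{equation}\label{add}
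\pa^*_{v,h}=\delta_{v,g},\qquad g_\infty=h_\infty+(\tfrac12v'-v\xi')H,\qquad g_s=h_s .
\end{equation}
Put $\pa_k^*=\pa^*_{\la^k,0}$ for $k\ge0$, and for all $k\in\mathbb Z$ if $0\in S$.

Let $M=W(n\Lambda^{-1}+\sum_kkt_k\Delta^{k-1})W^{-1}$ be the Orlov--Schulman operator. (In \cite{LLTHC}, $\Lambda^{-1}$ is written as a series in $\Delta$.) The next lemma identifies our flows with the known ones.

\begin{lemma}\label{scalar}
The derivations $\pa_k$ satisfy \eqref{hier}. For $k\ge0$,
\[
\pa_k^*W=\big(-(ML^k)_-+Y_{k-1}\big)W,\quad
Y_{k-1}=\sum_{j=0}^{k-2}\Big(j-\frac{k-2}2\Big)L^{k-2-j}(q)\Delta^{-1}(L^*)^j(r).
\]
Thus, for $m=1$, $\pa_k^*L$ is the flow defined in \cite{LLTHC}.
\end{lemma}

\begin{proof}
Write $\Psi_n=\Psi_{\infty,n}$ and $\phi_j=(\Psi_{j+1}^{-1})_{11}$, and let $\res$ be the coefficient of $\la^{-1}$. For $n\le j$, the leading terms show that $\res\psi_n\phi_j=\delta_{nj}$. For $n>j$ the matrix $\Psi_n\Psi_{j+1}^{-1}$ is polynomial, with $(1,1)$ entry $\psi_n\phi_j-\beta_n\rho_j$. Since $\beta_n\rho_j=O(\la^{-2})$, again $\res\psi_n\phi_j=0$. Hence
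\[
R(n,j)=\res\,(R\psi)_n\phi_j
\]
for every pseudo-difference operator $R$.

For both kinds of flow, $X_n$ is polynomial and $g_\infty$ differs by a scalar polynomial from a matrix $\diag(f,bI)$. For $\pa_k$ we have $(f,b)=(-\la^k,0)$, and for $\pa_k^*$ we have $(f,b)=(-v\xi',-\frac12v')$ with $v=\la^k$. So
\[
\big(\hat\delta\Psi_n-\Psi_n\diag(f,bI)\big)\Psi_{j+1}^{-1}
\]
is polynomial for $n>j$. The residue of its $(1,1)$ entry vanishes, which gives
\[
(\delta W)W^{-1}=-\Omega_-+\res\,(v\beta'-b\beta)\Delta^{-1}\rho,\qquad\text{where }\ \Omega\psi=v\psi'-f\psi .
\]
For $\pa_k^*$ we have $\Omega=ML^k$, since $M\psi=\psi'+\xi'\psi$. By \eqref{betarho}, the coefficient of $L^{k-2-j}(q)\Delta^{-1}(L^*)^j(r)$ in the residue is $-(k-1-j)+\frac k2$. So the residue is $Y_{k-1}$.

For $\pa_k$ we get $\pa_kW=-(L^k)_-W$, and hence the Lax equation. Let $y_n=(\psi_n,\beta_n)$ be the first row of $\Psi_n$. The row $z_n=\pa_ky_n+\la^ky_nE-(B_ky)_n$ is a polynomial row times $\Psi_n$. Its first entry is zero and the others are $O(\la^{-1})$. So $z_n\Psi_n^{-1}=O(\la^{-1})$, and therefore $z_n=0$. This gives $\pa_kq=B_k(q)$. The negative part of the Lax equation now reads $q\Delta^{-1}(\pa_kr+B_k^*(r))=0$. The rows $q_n$ with $n>j$ span $\F^m$ for each $j$, so $\pa_kr=-B_k^*(r)$.
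\end{proof}

Put $\bar v=v(\la)\pa_\la+\sum_nv(a_n)\,\pa/\pa a_n$. We call $\pa^*_{v,h}$ a \emph{gauge flow} if $v=0$ and all $h_p$ are small.

\begin{theorem}\label{alg}
The additional flows satisfy
\begin{align}
[\pa_k,\pa^*_{v,h}]&=\pa^*_{\pa_kv,\,\pa_kh}\qquad(1\le k\le N),\label{c1}\\
[\pa^*_{v_1,h_1},\pa^*_{v_2,h_2}]&=\pa^*_{\bar v_1v_2-\bar v_2v_1,\ \bar v_1h_2-\bar v_2h_1+[h_1,h_2]}.\label{c2}
\end{align}
In particular, \eqref{witt} holds for all $k,l\ge0$, and for all $k,l\in\mathbb Z$ if $0\in S$. The map $(v,h)\mapsto\pa^*_{v,h}$ is injective, and $\pa^*_{v,h}$ vanishes on $\Fl$ exactly when it is a gauge flow.
\end{theorem}

\begin{proof}
Use Lemma \ref{bracket}. In \eqref{c1}, the term $-k\la^{k-1}vH$ coming from $\pa_k\xi'$ cancels the term $-v\pa_\la(-\la^kH)$, and $[H,g_\infty]=0$. In \eqref{c2}, $\hat\delta_i$ acts on series with coefficients in $C$ as $\bar v_i$. The terms with $\xi''$ cancel, and $\bar v_1v_2'-\bar v_2v_1'=(\bar v_1v_2-\bar v_2v_1)'$.

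Suppose that $\pa^*_{v,h}$ vanishes on $\Fl$. Then $v(a_n)=0$ for all $n$, so $v=0$. Choose $n$ such that $X_0$ has coefficients in $\F_n$. The matrix $X_0(a_n)$ preserves the generic line $\ell_n$, so it is scalar, and it is zero because it is traceless. Since $a_n$ is transcendental over $\F_n$, we get $X_0=0$. By \eqref{X} all $h_p$ are small. If the flow vanishes on all of $\F$, then \eqref{flow} gives $h=0$.

Conversely, $h_\infty$ commutes with $D$. So a gauge flow has $X_n=0$ for all $n$, and it annihilates every $U_n$.
\end{proof}

\section{Completeness of the Virasoro type algebraic structure}\label{s4}

Write $\pa=\pa_1$. A \emph{symmetry} of the first flow is a derivation of $\F$ over $\C(t)$ that commutes with $\pa$. It is a symmetry of the hierarchy if it commutes with $\pa_1,\dots,\pa_N$. Following \cite{KV}, a \emph{shadow} is a derivation $\theta:\Fl\to\F$ over $\C(t)$ with $\theta\pa=\pa\theta$. In other words, a shadow is any solution $\theta u_n,\theta q_n,\theta r_n\in\F$ of the linearization of \eqref{first}. Nothing is assumed about its dependence on $n$.

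Our tool is the family of derivations $\delta_g=\delta_{0,g}$ with all $g_s=0$. We abbreviate $g_\infty$ to $g$ and write $X^g$ for $X_0$. Each $g$ is uniquely of the form $G_0^{-1}(Q-P)G_0$, with $P$ a traceless polynomial and $Q$ traceless and small. Then $X^g=P$, and Lemma \ref{exist} gives
\begin{equation}\label{PQ}
\delta_gG_0=QG_0,\qquad \delta_g\Psi_{s,0}=P\Psi_{s,0},\qquad \delta_g\text{ moves }\ell_n\text{ by }P(a_n).
\end{equation}

Let $\bar C$ be an algebraic closure of $C$. By Lemma \ref{coord}, $\bar\F=\F\otimes_C\bar C$ is a field. The derivations $\pa$ and $\delta_g$ vanish on $C$ and extend to $\bar\F$. Formula \eqref{PQ} is linear in $g$, and it defines $\delta_g$ also for $g$ with coefficients in $\bar\F$.

Any finite subset of $\bar\F$ involves only finitely many $\ell_n$ and finitely many coefficients of the $\Psi_{p,0}$. So by \eqref{PQ} it is annihilated by $\delta_g$ in each of the following two cases:
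\begin{itemize}
\item[(A)] $g=O(\la^{-\nu})$ with $\nu$ large; here also $X^g=0$.
\item[(B)] $Q=0$ and $P=\varphi(\la)A$, where the scalar polynomial $\varphi$ vanishes to high order on $S$, and for each $\ell_n$ involved, either $\varphi(a_n)=0$ or $A$ preserves $\ell_n$.
\end{itemize}

The first lemma says that invariance under the first flow implies invariance under the whole loop algebra.

\begin{lemma}\label{mautner}
Let $\pi$ be a representation of $\fsl\otimes\bar C[\la]$ on $\bar C^{\,e}$, extended $\bar\F$-linearly, and let $x\in\bar\F^{\,e}$.

{\rm(a)} If $\pa x-\pi(V)x\in\bar\F x$, then $\delta_gx-\pi(X^g)x\in\bar\F x$ for all $g$.

{\rm(b)} If $\pa x=\pi(V)x$, then $\delta_gx=\pi(X^g)x$ for all $g$.
\end{lemma}

\begin{proof}
Put $\nabla=\pa-\pi(V)$ and $\nabla_g=\delta_g-\pi(X^g)$. For $g,\tilde g\in\mathfrak g:=\fsl\otimes\C((\la^{-1}))$, Lemma \ref{bracket} gives
\[
[\nabla_g,\nabla_{\tilde g}]=\nabla_{[g,\tilde g]},\qquad [\nabla,\nabla_g]=-\nabla_{\la[H,g]}.
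\]
So the $g\in\mathfrak g$ for which $\nabla_g$ preserves $\bar\F x$ form a subalgebra $\mathfrak s$, stable under $\operatorname{ad}(\la H)$. By (A), $\mathfrak s$ contains all $g=O(\la^{-\nu})$ for some $\nu$. Now $\operatorname{ad}(\la H)$ multiplies the two off-diagonal blocks by $\la$ and $-\la$. Hence $\mathfrak s$ contains both blocks entirely. They generate $\mathfrak g$, so $\mathfrak s=\mathfrak g$.

The vector $\nabla_gx$ is linear in $g$ and depends only on $g$ modulo $O(\la^{-\nu})$. So (a) also holds for $g$ with coefficients in $\bar\F$. For (b), apply (a) to $(x,1)$ in the sum of $\pi$ and the trivial representation.
\end{proof}

\begin{lemma}\label{vanish}
{\rm(a)} The kernel of $\pa$ in $\F$ is $C$.

{\rm(b)} Let $\mu\in\bar C\setminus S$, $c\in\bar C$ and $Z\in\fsl\otimes\bar\F$. If $\pa Z+[Z,V(\mu)]=cH$, then $c=0$ and $Z=0$.
\end{lemma}

\begin{proof}
(a) If $\pa f=0$, then $\delta_gf=0$ for all $g$, by Lemma \ref{mautner}(b) with the trivial representation. In \eqref{PQ} the series $Q$ is arbitrary. By interpolation, $P$ can have any prescribed finite jets on $S$ and any values at finitely many $a_n$. Hence the $\delta_g$ span all derivations over $K(t)$ in the finitely many coordinates on which $f$ depends. So $f\in K(t)$, and then $\pa f=0$ gives $f\in C$.

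(b) The formula $\pi(P)(Z,c)=([P(\mu),Z]+cP'(\mu),\,0)$ defines a representation, and the hypothesis says that $\pa x=\pi(V)x$ for $x=(Z,c)$. By Lemma \ref{mautner}(b),
\[
[P(\mu),Z]+cP'(\mu)=0
\]
for every $P=\varphi A$ as in (B). First take $\varphi$ vanishing at all the $a_n$ involved, with a simple zero at $\mu$. This gives $c=0$.

Next take $\varphi(\mu)=1$, with $\varphi$ vanishing at the involved $a_n\ne\mu$. If $\mu=a_n$ for some $n$, then $A$ can be any traceless matrix preserving $\ell_n$. Otherwise $A$ is unrestricted. In both cases $Z$ commutes with a Borel subalgebra. So $Z$ is scalar, and hence zero.
\end{proof}

By (a), every shadow satisfies $\theta a_n\in C$. Note that $\theta V$ is block off-diagonal and independent of $\la$, and that $\pa$ preserves $\F_n$.

\begin{lemma}\label{proj}
Let $\theta$ be a shadow such that the entries of $\theta V$ lie in $\F_n$. Then $\theta$ moves $\ell_n$ by a matrix $Z\in\fsl\otimes\F_n(a_n)$, and
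\begin{equation}\label{site}
\pa Z+[Z,V(a_n)]=\theta V+(\theta a_n)H .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal E=\F_n(a_n)$. Let $\zeta_A$ be the vector field on $\mathbb P^m$ induced by a matrix $A$, so that $[\zeta_A,\zeta_B]=-\zeta_{[A,B]}$. Let $y$ be affine coordinates of $\ell_n$ in a standard chart. Then $\pa y=\zeta_{V(a_n)}(y)$, and $\theta y=\sigma(y)$ for a rational vector field $\sigma$ on $\mathbb P^m$ over $\mathcal E$. The equation $\pa\theta y=\theta\pa y$ becomes
\begin{equation}\label{sigma}
\sigma^\pa+[\zeta_{V(a_n)},\sigma]=\zeta_{\theta V+(\theta a_n)H},
\end{equation}
where $\sigma^\pa$ is obtained by applying $\pa$ to the coefficients. The right side is regular on $\mathbb P^m$.

Suppose that $\sigma=\sigma_0/f^e$ has a pole of order $e\ge1$ along an irreducible hypersurface, given by $f=0$ in some chart. The left side of \eqref{sigma} is $-e(\pa f)\sigma_0/f^{e+1}$ plus terms with poles of order at most $e$. Hence $f$ divides $\pa f$.

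Let $F$ be the homogeneous equation of the hypersurface, regarded as a vector of coefficients in $\mathcal E$. Let $\pi(P)$ be the natural action of $P(a_n)$ on forms of degree $\deg F$. The divisibility says that $\pa F-\pi(V)F\in\mathcal EF$. The coefficients of $F$ do not involve $\ell_n$. So in (B) we may take $\varphi(a_n)=1$ and any $A\in\fsl$. By Lemma \ref{mautner}(a), the line spanned by $F$ is invariant under $\fsl$. This is impossible, because the forms of a given positive degree are an irreducible module of dimension at least two.

Thus $\sigma$ has no poles and is a global vector field on $\mathbb P^m$. So $\sigma=\zeta_Z$ for a unique traceless $Z$ over $\mathcal E$, and \eqref{sigma} becomes \eqref{site}.
\end{proof}

Because $a_n$ is an independent variable, it can now serve as the spectral parameter.

\begin{lemma}\label{lax}
For every shadow $\theta$ there are $X\in\fsl\otimes\cO_\F$ and $v\in\cO_C$ such that
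\begin{equation}\label{zc}
\pa X+[X,V]=\theta V+vH .
\end{equation}
\end{lemma}

\begin{proof}
Choose $n$ such that the entries of $\theta V$ lie in $\F_n$. In \eqref{site} write $Z=X(a_n)$ and $\theta a_n=v(a_n)$, where $X$ and $v$ are rational functions over $\F_n$ and $\F_n\cap C$ respectively. Since $a_n$ is transcendental over $\F_n$ and $\pa a_n=0$, we may replace $a_n$ by $\la$. This gives \eqref{zc}.

Let $\mu$ be a finite pole of $X$ or $v$ in an algebraic closure of $\bar\F$. If $\pa\mu\ne0$, then $v$ is regular at $\mu$, and $\pa X$ has a pole of higher order than $X$. This contradicts \eqref{zc}. So $\pa\mu=0$. The minimal polynomial of $\mu$ over $\F$ then has coefficients in $\ker\pa=C$, so $\mu\in\bar C$.

Let $e\ge1$ be the larger of the pole orders of $X$ and $v$ at $\mu$. Their coefficients $Z$ and $c$ at $(\la-\mu)^{-e}$ are not both zero, and they satisfy $\pa Z+[Z,V(\mu)]=cH$. By Lemma \ref{vanish}(b), $\mu\in S$.
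\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $m\ge1$ and $N\ge1$, and let $S\subset\C$ be finite.

{\rm(a)} Every shadow is the restriction of an additional flow $\pa^*_{v,h}$, which is unique up to a gauge flow.

{\rm(b)} The symmetries of the first flow are exactly the $\pa^*_{v,h}$ with $(v,h)$ as in \eqref{data}.

{\rm(c)} The symmetries of the cdKP hierarchy are exactly the $\pa^*_{v,h}$ for which $v$ and $h$ have coefficients in $K$. They form the Lie algebra \eqref{answer}, with bracket \eqref{c2}.
\end{theorem}

\begin{proof}
(a) Let $\theta$ be a shadow, and take $X$ and $v$ from Lemma \ref{lax}. Write $\Psi_p=\Psi_{p,0}$, and define the traceless series
\[
\tilde g_p=\Psi_p^{-1}(v\Psi_p'-X\Psi_p).
\]
From \eqref{V}, \eqref{zc} and $V'=H$ we obtain
\[
\pa\tilde g_s=-\Psi_s^{-1}(\theta V)\Psi_s,\qquad
\pa\tilde g_\infty=\la[H,\tilde g_\infty]-vH-G_0^{-1}(\theta V)G_0 .
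\]
The first right side is regular at $s$. So the polar part $h_s$ of $\tilde g_s$ has coefficients in $C$. At infinity put $\tilde h=\tilde g_\infty-(\frac12v'-v\xi')H$. Since $\pa\xi'=1$,
\[
\pa\tilde h=\la[H,\tilde h]-\theta V+O(\la^{-1}).
\]
If the off-diagonal part of $\tilde h$ had degree $e\ge0$, then $\la[H,\tilde h]$ would contain a term of degree $e+1$ that nothing cancels. So the off-diagonal part is small. The block diagonal part of the equation shows that the block diagonal part of $\pa\tilde h$ is small. Therefore the polynomial part $h_\infty$ of $\tilde h$ lies in $\fh\otimes C[\la]$.

Let $\delta=\pa^*_{v,h}$, with $g$ as in \eqref{add}. Then
\[
X-(v\Psi_p'-\Psi_pg_p)\Psi_p^{-1}=\Psi_p(g_p-\tilde g_p)\Psi_p^{-1}
\]
is small for all $p$. So $X$ is the matrix $X_0$ of $\delta$. By \eqref{c1} and the last formula of Lemma \ref{bracket}, $\pa X+[X,V]=\delta V+vH$. Comparing with \eqref{zc}, we see that the shadow $\eta=\theta-\delta|_{\Fl}$ satisfies $\eta V=0$.

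Lemma \ref{proj} now applies to $\eta$ at \emph{every} site $n$. Thus $\eta$ moves $\ell_n$ by a matrix $Z$ with $\pa Z+[Z,V(a_n)]=(\eta a_n)H$. By Lemma \ref{vanish}(b), $Z=0$ and $\eta a_n=0$. So $\eta$ annihilates $q_0$, $r_{-1}$ and all $a_n$ and $\ell_n$. Lemma \ref{coord}(b) gives $\eta=0$. Uniqueness follows from Theorem \ref{alg}.

(b) The $\pa^*_{v,h}$ commute with $\pa$ by \eqref{c1}. Conversely, by (a) it suffices to treat a symmetry $\eta$ that vanishes on $\Fl$. The series $h_p=\Psi_p^{-1}\eta\Psi_p$ are small and traceless. By \eqref{V}, $\pa h_s=0$ and $\pa h_\infty=\la[H,h_\infty]$. Comparing leading terms shows that the off-diagonal part of $h_\infty$ vanishes, and then $\pa h_\infty=0$. So $h$ is as in \eqref{data}. The derivation $\eta$ and the gauge flow $\pa^*_{0,h}$ agree on $\Fl$ and on the $\Psi_p$. Hence they are equal.

(c) This follows from (b), \eqref{c1} and the injectivity in Theorem \ref{alg}.
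\end{proof}

\noindent\textbf{Remark.} The theorem describes the Virasoro algebra without reference to $M$ or $Y_k$. The symmetries that fix every $a_n$ form an ideal, and the quotient is $\cO_K\pa_\la$. The flows of \cite{LLTHC} act by
\[
\pa_k^*a_n=a_n^k .
\]
For $S=\emptyset$ no symmetry sends every $a_n$ to $a_n^{-1}$, so the restriction to the positive half is necessary there. Also, since $\pa_0^*a_n=1$, no solution $(u,q,r)$ is stationary under $\pa_0^*$.

\medskip
Finally we show that the nonlocal terms in the higher Virasoro flows cannot be removed.

\begin{corollary}\label{local}
The shadows with values in $\Fl$ form the $C$-span of $\pa_0^*$, $\pa_1^*$, the isospectral flows \eqref{hier}, and the rotations $(q,r)\mapsto(qA,-Ar)$ with $A\in\fgl_m(\C)$. In particular, for $k\ge2$ no local shadow sends every $a_n$ to $a_n^k$.
\end{corollary}

\begin{proof}
Take $S=\emptyset$. By Theorem \ref{main}, a local shadow is the restriction of some $\pa^*_{v,h}$ with $v$ and $h$ polynomial. For $A\in\fh$ the gauge flow $\pa^*_{0,A/\la}$ annihilates $\Fl$. Hence so does its commutator with $\pa^*_{v,h}$. By Theorem \ref{alg},
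\[
-v\la^{-2}A+\la^{-1}[h,A]=O(\la^{-1}).
\]
Taking $A=H$ gives $\deg v\le1$. Then all nonconstant coefficients of $h$ are central in $\fh$, so they are multiples of $H$.

Conversely, $h=-\la^kH$ gives the $k$-th isospectral flow, and constant $h$ gives the rotations. The derivations $\delta_{1,0}$ and $\delta_{\la,0}$ have $X_n=0$ and $X_n=nE$ respectively, so they are local. They differ from $\pa_0^*$ and $\pa_1^*$ by a $\C[t]$-combination of isospectral flows and rotations.
\end{proof}

\section{Conclusions and Discussions}\label{s5}

Theorem \ref{alg} gives the Virasoro relations of the cdKP hierarchy for any number of components and all indices, negative ones included when $0\in S$. Theorem \ref{main} shows that these flows and the currents exhaust the rational symmetries, and that every shadow of the first flow lifts to one of them. So no other construction in these variables, for instance one using higher powers of $M$, can enlarge the algebra. The decisive feature is the site invariant $a_n$: at a distant site it is a free parameter, and the linearized equation there becomes a zero curvature equation.

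The classification concerns the full hierarchy, in which the $a_n$ are independent. A reduction with constant or periodic $a_n$ may have further symmetries, and Theorem \ref{main} does not cover it. We have also not treated non-rational dependence on the variables, or constraints on a higher power of $L$. The latter also lead to Darboux chains, so the same method may apply to them.

\end{document}
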